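\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cl}{\operatorname{cl}}

\title{A Note on Tensor Products and Modular Extensions of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A matroid is $1$-modular extendable if any two of its flats can be
  made into a modular pair by adding elements; it is $k$-modular
  extendable if this can be done $k$ times in succession.  B\'erczi,
  Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz proved that a
  matroid that has a tensor product with $U_{2,3}$ is $1$-modular
  extendable, and they asked whether the converse holds.  We show
  that, for every $k$, some $k$-modular extendable matroid of rank $4$
  has no such tensor product.  We also show that the tensor product
  exists whenever a single extension makes all pairs of flats modular,
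  and that this sufficient condition is not necessary.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tensor product} of matroids $M$ and $N$ is a matroid on
$E(M)\times E(N)$ in which each set $X\times Y$ has rank
$r_M(X)\,r_N(Y)$.  Matroids that are representable over a common field
have a tensor product, given by the Kronecker product of matrices.
Las Vergnas~\cite{lv} showed that the V\'amos matroid has none with
the three-point line $U_{2,3}$, and by~\cite{coupling} the same is
true of any matroid that violates Ingleton's inequality.

B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz~\cite{six}
proved that a connected matroid is representable over a skew field if
and only if it has iterated tensor products with $U_{2,3}$ of every
length.  A main step in their proof, \cite[Theorem 5.1]{six}, is that
a matroid $M$ with one such product has the following property.
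\begin{quote}
  \emph{$1$-modular extendability}: for each pair of flats of $M$,
  there is an extension of $M$ in which the closures of the two flats
  form a modular pair.
\end{quote}
This is the matroid form of the common information property, which,
with its iterates, is a standard test for representability;
see~\cite{bfp}.  The first open problem in~\cite[Section 8]{six} asks
whether, conversely, every $1$-modular extendable matroid has a tensor
product with $U_{2,3}$.

We prove that the answer is no, and that it remains no if one assumes
$k$-modular extendability for any fixed $k$.  The counterexamples have
rank $4$.  This is the least possible rank, since matroids of rank at
most $3$ have tensor products with $U_{2,3}$~\cite{six}.

The converse does become true if the quantifiers are interchanged.
\begin{quote}
  \emph{Joint modular extendability}: there is an extension of $M$ in
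  which, for each pair of flats of $M$, the closures of the two flats
  form a modular pair.
\end{quote}
We show that this property yields a tensor product with $U_{2,3}$, and
we give a rank-$4$ matroid that has the tensor product but not the
property.  Thus, the existence of a tensor product with $U_{2,3}$ lies
strictly between the two extension properties.

The first counterexample plays an extension in which certain flats
have a common point against one in which they cannot have one.  This
device was used by Poljak and Turz\'{\i}k~\cite{pt} and by
Bonin~\cite{bonin} to show that amalgams need not exist.  Here the two
extensions sit at the ends of a long chain of perspectivities.  A
tensor product carries information along the entire chain, while a
bounded number of modular extensions leaves a long part of it
untouched.  For a related locality argument, see Mayhew, Newman, and
Whittle~\cite{mnw}.

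\section{Background}

All matroids are finite, and our terminology follows~\cite{oxley}.
Flats $F$ and $G$ form a \emph{modular pair} if
$r(F)+r(G)=r(F\cup G)+r(F\cap G)$.  The closures of a modular pair
form a modular pair in every extension.  Every matroid is
\emph{$0$-modular extendable}.  For $k\geq 1$, a matroid $M$ is
\emph{$k$-modular extendable} if, for each pair of flats $F,G$ of $M$,
there is a $(k-1)$-modular extendable extension $N$ of $M$ in which
$\cl_N(F)$ and $\cl_N(G)$ form a modular pair.

A \emph{polymatroid} is a real-valued, non-decreasing, submodular set
function $\rho$ with $\rho(\emptyset)=0$.  A set $X$ \emph{spans} $Y$
if $\rho(X\cup Y)=\rho(X)$.  We take $[3]=\{1,2,3\}$ as the ground set
of $U_{2,3}$ and write $X^t$ for $X\times\{t\}$.  The rank function of
a tensor product of $M$ and $U_{2,3}$ is a polymatroid $\rho$ on
$E(M)\times[3]$ with
\begin{equation}\label{eq:tensor}
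  \rho(X\times Y)=r_M(X)\min\{|Y|,2\}
  \qquad\text{for all } X\subseteq E(M),\ Y\subseteq[3].
\end{equation}

Our matroids are pieced together from representable ones by the next
lemma.  Let $S$ be a finite set, some of whose elements are assigned
integers, called their \emph{levels}, and let $I$ be an interval of
integers.  A \emph{cut} of $I$ is an integer $j$ with
$\{j,j+1,j+2\}\subseteq I$.  A cut $j$ is a \emph{gap} for a set
$X\subseteq S$ if no element of $X$ has level $j$, $j+1$, or $j+2$.

\begin{lem}\label{lem:glue}
  Assume that $|I|\geq 6n$.  For each cut $j$ of $I$, let $N_j$ be a
  matroid on $S$ of rank at most $n$.  Assume that whenever $j$ and
  $j'$ are gaps for a set $X$ with $|X|\leq n$, the set $X$ is
  independent in $N_j$ if and only if it is independent in $N_{j'}$.
  Then there is a unique matroid $N$ on $S$ of rank at most $n$ such
  that $N|X=N_j|X$ whenever $j$ is a gap for $X$.
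\end{lem}

\begin{proof}
  The interval $I$ contains $2n$ disjoint triples of consecutive
  integers, so each set with fewer than $2n$ elements has a gap.  The
  independent sets of $N$ must therefore be the sets of size at most
  $n$ that are independent in $N_j$ for some, and hence all, of their
  gaps $j$.  A gap for a set is a gap for its subsets, so this family
  is closed under taking subsets.  If $X$ and $Y$ are in the family
  and $|X|<|Y|$, then $X\cup Y$ has a gap $j$, so $X$ can be augmented
  from $Y$ as in $N_j$.  Thus, the family defines a matroid, and it
  has the required restrictions.
\end{proof}

Let $R$ be a polynomial ring over $\mathbb{Q}$ and let $K$ be its
field of fractions.  A \emph{specialization} is a ring homomorphism
$\theta:R\to K$; it is given by assigning an arbitrary value in $K$ to
each indeterminate.  We apply $\theta$ to vectors and matrices
entrywise.  If vectors over $R$ are linearly independent over $K$
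after a specialization, then they were independent before it, since
some minor is nonzero.

\section{Results}

The same construction gives both of our examples.  Below, $R$ is the
polynomial ring over $\mathbb{Q}$ in all the indeterminates that we
introduce, which are distinct, and $K$ is its field of fractions.
Points and lines are the subspaces of $K^3$ of dimensions one and two.

A \emph{$3$-figure} consists of distinct lines $\ell_1,\ell_2,\ell_3$,
with one marked point, $o_1=\ell_1\cap\ell_2$.  It has \emph{type} $0$
if $o_1$ is on $\ell_3$, and type $1$ otherwise.  A \emph{$6$-figure}
consists of distinct lines $\ell_1,\ldots,\ell_6$, with marked points
$o_s=\ell_{2s-1}\cap\ell_{2s}$ for $s\in[3]$, none of which is on a
third line of the figure.  It has type $0$ if $o_1,o_2,o_3$ are
collinear, and type $1$ otherwise.

Let $d\in\{3,6\}$.  We fix $d$-figures $\Phi_0$ and $\Phi_1$, of types
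$0$ and $1$, along with spanning vectors for their lines and marked
points.  Let $b_1,b_2,b_3$ be the standard basis of $K^3$.
\begin{itemize}
\item For $d=3$, the marked vector is $b_3$, and
  $\ell_1=\langle b_1,b_3\rangle$ and $\ell_2=\langle b_2,b_3\rangle$.
  The line $\ell_3$ is $\langle b_1+b_2,b_3\rangle$ in $\Phi_0$ and
  $\langle b_1,b_2\rangle$ in $\Phi_1$.
\item For $d=6$, the marked vectors are $b_1,b_2,b_1+b_2$ in $\Phi_0$
  and $b_1,b_2,b_3$ in $\Phi_1$.  Each line is spanned by its marked
  vector and a vector of three indeterminates.
\end{itemize}
Every $6$-figure of type $\tau$ is carried, by some linear
automorphism of $K^3$, to a specialization of $\Phi_\tau$.

Fix $k\geq1$ and set $m=25\cdot 7^k$.  The ground set $E$ has levels
$0,1,\ldots,m$.  Level $i$ consists of
\begin{enumerate}
\item disjoint two-element sets $L_{i,1},\ldots,L_{i,d}$, whose union
  we call $P_i$,
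\item an element $q_i$, if $i\geq1$, and
\item an element $o_{i,s}$ for each marked point $o_s$, if
  $i\in\{0,m\}$.
\end{enumerate}
Let $F_0$ be a $4\times3$ matrix of indeterminates.  For
$1\leq i\leq m$, let $c_i$ be a column of four indeterminates, let
$\lambda_i$ be a row of three, and set
\begin{equation}\label{eq:chain}
  F_i=F_{i-1}+c_i\lambda_i.
\end{equation}

For each cut $j$ of $[1,m-1]$, define $v_j:E\to R^4$ as follows.  Set
$v_j(q_i)=c_i$.  For any other element $e$ of level $i$, set
$v_j(e)=F_i\,u_j(e)$, where the vector $u_j(e)$ is taken from $\Phi_0$
if $i<j$ and from $\Phi_1$ if $i\geq j$.  If $e=o_{i,s}$, then
$u_j(e)$ is the marked vector of $o_s$.  If $e\in L_{i,t}$, then
$u_j(e)$ is the linear combination of the two spanning vectors of
$\ell_t$ with indeterminate coefficients $\alpha_e$ and $\beta_e$.

The next lemma says that a small set cannot tell where the type
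changes.

\begin{lem}\label{lem:move}
  Let $j$ and $j'$ be gaps for a subset $X$ of $E$.
  \begin{itemize}
  \item[(a)] If $|X|\leq4$, then there is a specialization $\theta$
    with $\theta(v_{j'}(e))=v_j(e)$ for all $e\in X$, and also for all
    $e$ of level less than $\min\{j,j'\}$ or greater than
    $\max\{j,j'\}+2$.
  \item[(b)] If $d=6$ and $|X|\leq8$, then there is a specialization
    $\theta$ such that $\theta(v_{j'}(e))$ is a nonzero multiple of
    $v_j(e)$ for all $e\in X$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $a=\min\{j,j'\}$ and $b=\max\{j,j'\}$.  The maps $v_j$ and
  $v_{j'}$ differ only on levels $a,\ldots,b-1$, so if $b\leq a+3$,
  then the inclusion of $R$ in $K$ serves as $\theta$.  Otherwise,
  each element of $X$ has its level in one of three \emph{zones},
  $$[0,a-1],\qquad [a+3,b-1],\qquad [b+3,m].$$
  Both maps use $\Phi_0$ on the first zone and $\Phi_1$ on the last.
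  On the middle zone, $v_{j'}$ uses $\Phi_\tau$, say, and $v_j$ uses
  $\Phi_{1-\tau}$.  By the \emph{points of a zone} we mean the points
  $\langle u_j(e)\rangle$ for the elements $e$ of $X$ in that zone,
  other than the elements $q_i$.  The middle zone has no marked
  points.  We say that $h\in\mathrm{GL}_3(K)$ \emph{fits} a zone to a
  figure if it takes the point of each element of $L_{i,t}$ into the
  line $\ell_t$ of that figure, and the point of each element
  $o_{i,s}$ to its marked point $o_s$.  We make two observations.

  (i) \emph{A zone with at most four points can be fitted to any
  $d$-figure of the type from which its points were taken.  If it has
  no marked points, then it can be fitted to any $d$-figure.}  Since
  the $\alpha_e$ and $\beta_e$ are indeterminates, the points of the
  zone are distinct, and three of them are collinear only if they are
  on one line of the figure or are the three marked points of a figure
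  of type $0$.  Since $K$ is infinite, we can choose corresponding
  distinct points on the target figure with exactly the same collinear
  triples.  Two such lists of at most four points are projectively
  equivalent, except possibly when they consist of four collinear
  points.  In that case the points are on one line $\ell_t$, and it
  suffices to map $\ell_t$ to the corresponding line, matching the
  marked point if one occurs in the list.

  (ii) \emph{Assume that the figures $\Psi_0$ and $\Psi_1$ are
  specializations of $\Phi_0$ and $\Phi_1$, and that $h_1,h_2,h_3$ fit
  the three zones to $\Psi_0,\Psi_\tau,\Psi_1$, respectively.  Then
  there is a specialization $\theta$ that takes $v_{j'}(e)$ to a
  nonzero multiple of $v_j(e)$ for each $e\in X$.}  Let $\theta$ take
  $\Phi_0$ to $\Psi_0$ and $\Phi_1$ to $\Psi_1$.  For
  $e\in X\cap P_i$ in the $n$th zone, choose the values of $\alpha_e$
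  and $\beta_e$ so that $\theta(u_{j'}(e))=h_nu_j(e)$.  For the
  elements $o_{i,s}$ of $X$, this equation holds up to a nonzero
  scalar.  Let $\theta$ fix all other $\alpha_e$ and $\beta_e$.  Set
  $\theta(F_0)=F_0h_1^{-1}$ and, for $i\geq 1$ in the $n$th zone, set
  $\theta(c_i)=c_i$ and $\theta(\lambda_i)=\lambda_ih_n^{-1}$.  Every
  $4\times 3$ matrix is a sum of three products of a column and a row,
  so we can choose the remaining values to get
  \begin{align*}
    \sum_{i=a}^{a+2}\theta(c_i\lambda_i)
      &=F_{a+2}\,h_2^{-1}-F_{a-1}\,h_1^{-1},\\
    \sum_{i=b}^{b+2}\theta(c_i\lambda_i)
      &=F_{b+2}\,h_3^{-1}-F_{b-1}\,h_2^{-1}.
  \end{align*}
  Equation~(\ref{eq:chain}) now gives $\theta(F_i)=F_ih_n^{-1}$ for
  all $i$ in the $n$th zone, which proves (ii).

  Assume first that the middle zone has at most four points.  By (i),
  some $h_2$ fits it to $\Phi_\tau$.  Apply (ii) with $\Phi_0$ and
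  $\Phi_1$ left fixed and with $h_1$ and $h_3$ the identity.  Then all
  the scalars are $1$, and $\theta$ fixes the vector of every element
  of $E$ in the two outer zones.  This proves (a), and also (b) in
  this case.

  It remains to treat (b) when the middle zone has at least five
  points, so that each outer zone has at most three.  One of the six
  lines of $\Phi_{1-\tau}$, say $\ell_1$, carries at most one point of
  the middle zone.  Let $D$ be the line through $o_2$ and $o_3$.  Let
  $u$ be the point of the middle zone on $\ell_1$, if there is one,
  and otherwise any point of $\ell_1$ off $\ell_2$ and $D$.  In either
  case $u$ is on neither $\ell_2$ nor $D$.  Choose a point $o$ of
  $\ell_2$ that is on none of the lines
  $$\ell_3,\ \ell_4,\ \ell_5,\ \ell_6,\ u+o_2,\ u+o_3,$$
  and that is on $D$ if and only if $\tau=0$.  For $\tau=1$ this
  excludes only finitely many points of $\ell_2$.  For $\tau=0$ the
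  point $\ell_2\cap D$ qualifies, since each of these six lines meets
  $D$ only in $o_2$ or $o_3$.  Replacing $\ell_1$ by the line $u+o$
  gives a $6$-figure of type $\tau$ to which the identity fits the
  middle zone.  Some $h_2$ carries this figure to a specialization
  $\Psi_\tau$ of $\Phi_\tau$.  Set $\Psi_{1-\tau}=\Phi_{1-\tau}$.  By
  (i), the outer zones can be fitted to $\Psi_0$ and $\Psi_1$, so (ii)
  completes the proof.
\end{proof}

Let $I\subseteq[1,m-1]$ be an interval with $|I|\geq24$.  If the level
of $e$ is not in $I$, then $v_j(e)$ is the same for all cuts $j$ of
$I$.  Let $R_I$ be the subring of $R$ generated by the entries of
these vectors.  Let $Z$ be a finite family of vectors in $R_I^4$.  We
regard its members as new elements that have no level, and we set
$v_j(z)=z$ for $z\in Z$.

Let $X$ be a subset of $E\cup Z$ of size at most four, and let the
cuts $j$ and $j'$ of $I$ be gaps for $X$.  The specialization that
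Lemma~\ref{lem:move}(a) provides for $X\cap E$ fixes each element of
$R_I$, so it takes $v_{j'}(x)$ to $v_j(x)$ for every $x\in X$.  Hence,
if $X$ is independent under $v_j$, then it is independent under
$v_{j'}$; the converse follows by symmetry.  Lemma~\ref{lem:glue} thus
gives a matroid $M(I,Z)$ on $E\cup Z$, of rank at most $4$, in which
\begin{equation}\label{eq:rank}
  r(X)=\dim\langle v_j(X)\rangle
  \quad\text{whenever the cut $j$ of $I$ is a gap for $X$.}
\end{equation}

Let $M_d=M([1,m-1],\emptyset)$.  The square matrices
$(F_{i-1}\mid c_i)$ and $(F_i\mid c_i)$ have the same nonzero
determinant, and $F_{i-1}\ell+\langle c_i\rangle=F_i\ell+\langle
c_i\rangle$ for every line $\ell$.  The union of two consecutive
levels has a gap, so~(\ref{eq:rank}) shows that $M_d$ has rank $4$ and
has the following properties.
\begin{itemize}
\item[(P1)] Each set $L_{i,t}$ has rank $2$, each set $P_i$ has rank
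  $3$, and $L_{i,t}\cup L_{i,t'}$ spans $P_i$ if $t\neq t'$.
\item[(P2)] For $i\geq1$, neither $P_{i-1}$ nor $P_i$ spans $q_i$, and
  $\cl(L_{i-1,t}\cup q_i)=\cl(L_{i,t}\cup q_i)$ for all $t$.
\item[(P3)] The lines $\cl(L_{i,t})$ and the points $o_{i,s}$ have the
  incidences and collinearities of a figure of type $0$ if $i=0$, and
  of type $1$ if $i=m$.
\end{itemize}

The case $k=1$ of the next result answers the question in~\cite{six}.

\begin{thm}\label{thm:main}
  The rank-$4$ matroid $M_3$ is $k$-modular extendable, but it has no
  tensor product with $U_{2,3}$.  In fact, no polymatroid
  satisfies~{\rm(\ref{eq:tensor})} for $M=M_3$.
\end{thm}

\begin{proof}
  We show by induction on $n$ that $M(I,Z)$ is $n$-modular extendable
  whenever $|I|+1\geq25\cdot7^n$.  For $n=0$ there is nothing to
  prove.  Let $n\geq1$ and let $F$ and $G$ be flats of $M(I,Z)$.  If
  either has rank $4$, then they form a modular pair, and $M(I,Z)$
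  itself is the required extension.  Otherwise, let $X$ and $Y$ be
  bases of $F$ and $G$, so $|X\cup Y|\leq6$.  Removing the levels of
  these elements from $I$ leaves at most seven intervals, and the
  longest of them, $I'$, has
  $$|I'|+1\geq(|I|+1)/7\geq25\cdot7^{n-1}.$$

  Let $j$ be a cut of $I'$.  We have $R_I\subseteq R_{I'}$, and the
  vectors in $v_j(X\cup Y)$ have their entries in $R_{I'}$.  By
  solving linear equations over the field of fractions of $R_{I'}$ and
  clearing denominators, we get a basis $Z'$ of
  $\langle v_j(X)\rangle\cap\langle v_j(Y)\rangle$ with entries in
  $R_{I'}$.  Let $N=M(I',Z\cup Z')$, with the members of $Z'$ as new
  elements.  Each cut of $I'$ is a cut of $I$, so $N$ is an extension
  of $M(I,Z)$.  Since $j$ is a gap for $X\cup Y\cup Z'$,
  equation~(\ref{eq:rank}) gives
  $$Z'\subseteq\cl_N(X)\cap\cl_N(Y)\quad\text{and}\quad
  r_N(Z')=r_N(X)+r_N(Y)-r_N(X\cup Y).$$
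  Thus, $\cl_N(F)$ and $\cl_N(G)$ form a modular pair.  By induction,
  $N$ is $(n-1)$-modular extendable.  Taking $n=k$ proves the first
  assertion.

  Now assume that a polymatroid $\rho$ satisfies~(\ref{eq:tensor}) for
  $M_3$.  By~(\ref{eq:tensor}), if $X$ spans $e$ in $M_3$, then $X^t$
  spans $(e,t)$ in $\rho$; also, any two of $(e,1)$, $(e,2)$, $(e,3)$
  span the third.  Set
  $$T_i=L_{i,1}^1\cup L_{i,2}^2\cup L_{i,3}^3.$$
  Fix $i\geq1$ and let $Q=\{q_i\}\times[3]$.  We have $\rho(Q)=2$, and
  by (P2), adding $Q$ to $P_{i-1}\times[3]$ or to $P_i\times[3]$
  increases $\rho$ by $2$.  By submodularity, adding $Q$ to $T_{i-1}$
  or to $T_i$ also increases $\rho$ by exactly $2$.  By (P2) again,
  $T_{i-1}\cup Q$ and $T_i\cup Q$ span each other.  Therefore
  $\rho(T_{i-1})=\rho(T_i)$, and so $\rho(T_0)=\rho(T_m)$.

  The point $o_{0,1}$ is on all three lines of level $0$.  Hence,
  starting from $\{o_{0,1}\}\times[3]$, which has rank $2$, each set
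  $L_{0,t}^t$ adds at most $1$ to the rank.  Thus, $\rho(T_0)\leq5$.

  On the other hand, $T_m$ spans $(o_{m,1},1)$ and $(o_{m,1},2)$, and
  so $(o_{m,1},3)$.  Since $L_{m,3}\cup o_{m,1}$ spans $P_m$, the set
  $T_m$ spans $P_m^3$.  It then spans both $L_{m,1}^1$ and
  $L_{m,1}^3$, and so $L_{m,1}^2$.  As it contains $L_{m,2}^2$, it
  spans $P_m^2$ as well.  Thus,
  $\rho(T_m)\geq\rho(P_m\times\{2,3\})=6$, a contradiction.
\end{proof}

The next result gives a converse of~\cite[Theorem 5.1]{six} that does
hold.  The rank formula in the proof is the one that the Kronecker
product satisfies when $M$ is representable.

\begin{thm}\label{thm:joint}
  Every jointly modular extendable matroid has a tensor product with
  $U_{2,3}$.
\end{thm}

\begin{proof}
  Let $N$ be an extension of $M$ in which the closures of any two
  flats of $M$ form a modular pair.  All ranks and closures below are
  those of $N$.  For $A,B,C\subseteq E(M)$, let $W=\cl(A)\cap\cl(B)$,
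  so $r(W)=r(A)+r(B)-r(A\cup B)$, and set
  $$\rho(A^1\cup B^2\cup C^3)=r(A\cup B)+r(W\cup C)
  =r(A)+r(B)+\delta(W),$$
  where $\delta(W)=r(W\cup C)-r(W)$.  The first expression shows that
  $\rho$ is integer-valued and non-decreasing, and that it
  satisfies~(\ref{eq:tensor}); in particular, it is at most $1$ on
  singletons.  It remains to prove that
  \begin{equation}\label{eq:local}
    \rho(T\cup x)+\rho(T\cup y)\geq\rho(T)+\rho(T\cup\{x,y\})
  \end{equation}
  for $T=A^1\cup B^2\cup C^3$ and distinct elements $x=(e,s)$ and
  $y=(f,t)$ not in $T$.

  If $t=3$, then adding $y$ increases $\rho$ by
  $r(W\cup C\cup f)-r(W\cup C)$.  Adding $x$ first can only enlarge
  $W\cup C$, so~(\ref{eq:local}) holds.  The case $s=3$ is the same,
  so let $s,t\in\{1,2\}$.

  Assume that adding both $x$ and $y$ increases $r(A)+r(B)$ by less
  than $2$.  Then one of the two, when added after the other, changes
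  neither $\cl(A)$ nor $\cl(B)$.  So $\rho(T\cup\{x,y\})$ equals one
  of the terms on the left side of~(\ref{eq:local}), and the
  inequality holds since $\rho$ is non-decreasing.

  Otherwise, each of $x$ and $y$ increases $r(A)+r(B)$ by $1$, and
  together they increase it by $2$.  Let $W_x$, $W_y$, and $W_{xy}$
  take the place of $W$ when we add $x$, $y$, and both.  We have
  $W_x\cap W_y=W$.  This is immediate if $s\neq t$; if, say, $s=t=1$,
  then it holds since $\cl(A\cup e)$ and $\cl(A\cup f)$ are distinct
  flats that cover $\cl(A)$.  By the formula for $r(W)$, the flats
  $W_x$ and $W_y$ have rank at most $r(W)+1$.  Hence
  $r(W_x)+r(W_y)=r(W)+r(W_x\cup W_y)$.  Subtracting this from the
  submodular inequality for $W_x\cup C$ and $W_y\cup C$ gives
  $$\delta(W_x)+\delta(W_y)\geq\delta(W)+\delta(W_x\cup W_y)
  \geq\delta(W)+\delta(W_{xy}),$$
  where the last step holds since $W_x\cup W_y\subseteq W_{xy}$ and
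  $\delta$ is non-increasing.  This proves~(\ref{eq:local}).
\end{proof}

If a matroid has $f$ flats and is $\binom{f}{2}$-modular extendable,
then treating the pairs one after another shows that it is jointly
modular extendable.  Therefore the matroid in Theorem~\ref{thm:main}
must depend on $k$.

Our last result shows that the hypothesis of Theorem~\ref{thm:joint}
is not necessary.

\begin{thm}\label{thm:strict}
  The rank-$4$ matroid $M_6$ has a tensor product with $U_{2,3}$, but
  it is not jointly modular extendable.
\end{thm}

\begin{proof}
  Let $w_1,w_2,w_3$ be pairwise independent vectors in $\mathbb{Q}^2$.
  For each cut $j$ of $[1,m-1]$, let $N_j$ be the matroid on
  $E\times[3]$ represented by the vectors $v_j(e)\otimes w_t$.  Give
  $(e,t)$ the level of $e$.  A set of at most eight elements of
  $E\times[3]$ involves at most eight elements of $E$, so, by
  Lemma~\ref{lem:move}(b), whether it is independent in $N_j$ does not
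  depend on which of its gaps $j$ we use.  Since $m-1\geq48$,
  Lemma~\ref{lem:glue} applies with $n=8$ and gives a matroid $N$ on
  $E\times[3]$.

  Let $X\subseteq E$ and $Y\subseteq[3]$, and let $B$ be a basis of
  $X$ in $M_6$.  For each $e\in X$, the set $B\cup e$ has a gap $j$.
  Computing in $N_j$ and using~(\ref{eq:rank}) shows that $B\times Y$
  and $(B\cup e)\times Y$ both have rank $|B|\min\{|Y|,2\}$ in $N$.
  Thus, $B\times Y$ spans $X\times Y$, so $N$ is a tensor product of
  $M_6$ and $U_{2,3}$.

  Now assume that some extension makes all pairs of flats of $M_6$
  modular, and take ranks and closures there.  By (P1), each flat
  $$O_{i,s}=\cl(L_{i,2s-1})\cap\cl(L_{i,2s})$$
  has rank $1$.  For $i\geq1$, the planes $\cl(L_{i,2s-1}\cup q_i)$
  and $\cl(L_{i,2s}\cup q_i)$ are distinct, so their intersection has
  rank at most $2$.  By (P2), it contains the rank-$2$ sets
  $O_{i-1,s}\cup q_i$ and $O_{i,s}\cup q_i$, which therefore have the
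  same closure.  Let $O_i=O_{i,1}\cup O_{i,2}\cup O_{i,3}$.  Then
  $O_{i-1}\cup q_i$ and $O_i\cup q_i$ have the same closure, and
  neither $O_{i-1}$ nor $O_i$ spans $q_i$, so $r(O_{i-1})=r(O_i)$.
  This is impossible, since (P3) gives $r(O_0)=2$ and $r(O_m)=3$.
\end{proof}

\end{document}
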